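\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{convention}[subsection]{Convention}

\newcommand{\dfn}{\textbf}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cR}{\EuScript{R}}
\newcommand{\del}[1]{\Delta^{#1}}
\newcommand{\bd}[1]{\partial\Delta^{#1}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title{Local weak equivalences via simplicial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Isaksen showed that a map of locally fibrant simplicial
presheaves is a local weak equivalence exactly when it has local
liftings, up to relative homotopy, against the boundary inclusions of
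simplices.  We give a short proof.  The exact sequence of a pair
supplies continuous liftings, and a local form of simplicial
approximation makes them simplicial.
\end{abstract}

\maketitle

\section{Introduction}

A map of spaces is a weak equivalence exactly when every disk in the
target whose boundary has been lifted can be deformed, with its
boundary fixed, to a disk that lifts.  Starting from a remark of Jeff
Smith, Dugger and Isaksen \cite{DI} carried this criterion over to
simplicial presheaves, where it became a basic tool in the study of
hypercovers \cite{DHI}.  This note derives their theorem from the usual
argument for spaces and one approximation result.

\begin{thm}[Dugger--Isaksen]
\label{th:intro}
Let $f\colon F\ra G$ be a map of locally fibrant simplicial presheaves
on a Grothendieck site $\cC$.  Then $f$ is a local weak equivalence if
and only if, for every $n\geq 0$, every object $U$, and every
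commutative square
\[
\xymatrix{
\bd{n} \ar[r]^-g \ar[d] & F(U) \ar[d]^f \\
\del{n} \ar[r]_-h & G(U),}
\]
there is a covering sieve of $U$ with the following property.  For each
$V\ra U$ in the sieve, $g|_V$ extends to a map $l\colon\del{n}\ra F(V)$
such that $fl$ is simplicially homotopic to $h|_V$ relative to $\bd{n}$.
\end{thm}

The obstacle is that the values of a locally fibrant presheaf need not
be Kan complexes.  A horn can be filled only after passing to a cover,
and one may do this only finitely often.  For this reason the proof in
\cite{DI} rebuilds the necessary homotopy theory out of finite sequences
of horn fillings.  It establishes closure and invariance properties of
homotopy-liftings, uses them in a combinatorial proof of the criterion
for Kan complexes, and observes that each step works locally.  It also
needs Jardine's comparison of $F$ with $\Ex^\infty F$ \cite{J1}.

The idea here is that finiteness can be recovered at the end, by
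compactness.  We first solve the lifting problem in the geometric
realizations, by a short chase in the exact sequence of a pair.  Next,
a continuous map from a finite complex to $|F(U)|$ can be made
simplicial once finitely many horn fillers have been freely attached to
$F(U)$.  Local fibrancy says that, over a cover, these fillers can be
mapped back into $F$.  The resulting approximation statement,
Proposition~\ref{pr:approx}, is the only place where local fibrancy is
used, and it serves for both directions of the theorem.

\medskip

The shortest earlier proof known to us is Low's
\cite[Thm.~1.21, Cor.~1.22]{L}.  It quotes the theorem for Kan complexes
from \cite[Prop.~4.1]{DI} and transfers it to internal Kan complexes by
Barr's embedding theorem for regular categories.  Jardine's Boolean
localization \cite{J2} is another transfer principle of this kind.
Low's method reaches beyond sites, and ours does not.  On the other
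hand, we need no transfer principle, no calculus of homotopy-liftings,
and no previously known case of Theorem~\ref{th:intro}.  The substantive
inputs are the exact sequence of a pair of spaces and the classical
approximation theorem for a single Kan complex.

Several ingredients have precedents.  The chase in
Proposition~\ref{pr:top} is the textbook one \cite[\S 4.1]{H}, done
locally.  Local extension along a finite sequence of horns comes from
\cite[\S 1]{J1}, and the reduction to finitely many horns is used in
\cite[Lem.~2.2]{DI} for inclusions of finite simplicial sets.
Proposition~\ref{pr:approx} is a relative form of Jardine's comparison
of combinatorial and topological homotopy sheaves
\cite[Props.~1.17, 1.18]{J1}.  What we have not found elsewhere is its
proof by attaching horns to $F(U)$ itself, and its use to obtain the
lifting criterion.

\subsection{Organization of the paper}\mbox{}

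Section~\ref{se:back} states the classical facts and draws a finiteness
consequence.  Section~\ref{se:approx} proves local simplicial
approximation.  Theorem~\ref{th:intro} is proved in
Section~\ref{se:we}, along with its form for arbitrary simplicial
presheaves.  Section~\ref{se:app} records two by-products.  No result of
\cite{DI} is used.

\section{Background on spaces and simplicial sets}
\label{se:back}

For a pointed pair of spaces $(M,A,x)$ and $n\geq 1$, there is a natural
exact sequence of pointed sets
\[
\pi_n(A,x)\ra\pi_n(M,x)\ra\pi_n(M,A,x)\xrightarrow{\partial}
\pi_{n-1}(A,x)\ra\pi_{n-1}(M,x).
\]
A based map $(D^n,S^{n-1})\ra(M,A)$ represents the trivial element of
$\pi_n(M,A,x)$ if and only if it is homotopic, relative to $S^{n-1}$, to
a map into $A$.  See \cite[Thm.~4.3]{H} and the compression criterion
preceding it.

We also use the following form of the theorem of Milnor \cite{M} and
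Lamotke comparing a Kan complex with its realization.  It is the main
theorem of \cite{F} in the case where the base is a point.

\begin{thm}
\label{th:classical}
Let $Y$ be a Kan complex, $K\subseteq L$ simplicial sets, and
$a\colon K\ra Y$ a map.  Every continuous extension
$\varphi\colon|L|\ra|Y|$ of $|a|$ is homotopic, relative to $|K|$, to the
realization of an extension $L\ra Y$ of $a$.
\end{thm}

An arbitrary simplicial set must be enlarged before this applies, but
only by a finite amount.  Call $E$ a \dfn{finite horn extension} of $X$
if there is a chain $X=E_0\subseteq\cdots\subseteq E_m=E$ in which each
$E_{i+1}$ is obtained from $E_i$ by attaching one simplex along a horn
$\Lambda^{n,k}\ra E_i$.  The simplicial set $X$ need not be finite.

\begin{lemma}
\label{le:finite}
Let $X$ be any simplicial set, $K\subseteq L$ finite simplicial sets,
and $a\colon K\ra X$ a map.  Let $\varphi\colon|L|\ra|X|$ be a continuous
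extension of $|a|$.  Then there are a finite horn extension $E$ of $X$,
an extension $c\colon L\ra E$ of $a$, and a homotopy from $\varphi$ to
$|c|$ in $|E|$ relative to $|K|$.
\end{lemma}

\begin{proof}
Put $X_0=X$, and form $X_{j+1}$ by attaching a simplex along every horn
in $X_j$.  The union $Y$ is a Kan complex, so
Theorem~\ref{th:classical} gives a map $c$ and a homotopy, with $Y$ in
place of $E$.  By compactness, both are carried by a finite subcomplex
$P$ of some $X_j$.

It remains to see that any finite $P\subseteq X_j$ lies in a finite horn
extension of $X$ inside $X_j$.  This is clear for $j=0$.  For $j>0$, the
part of $P$ outside $X_{j-1}$ is covered by finitely many of the
simplices attached at the last stage.  By induction, their horns and
$P\cap X_{j-1}$ lie in a finite horn extension of $X$ inside $X_{j-1}$.
Attach those simplices to it.
\end{proof}

\section{Local simplicial approximation}
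\label{se:approx}

From now on $\cC$ is a Grothendieck site.  For a simplicial presheaf $F$
we write $|F|$ for the presheaf of spaces $U\mapsto|F(U)|$.  A map
$K\ra F(U)$ is the same as a map $K\otimes U\ra F$ in the notation of
\cite{DI}.

\begin{convention}
An assertion about data over $U$ holds \dfn{locally} if there is a
covering sieve of $U$ such that, for each $V\ra U$ in the sieve, it holds
for the data restricted to $V$.  Choices made for different members of
the sieve need not be compatible.

All our assertions persist under restriction.  By the transitivity axiom
for covering sieves, one that holds locally on every member of a
covering sieve therefore holds locally.  So in proving a local assertion
we may, finitely many times, replace $U$ by an arbitrary member of a
covering sieve.  We call this \dfn{refining} $U$, and we keep the same
names for the restricted data.
\end{convention}

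A simplicial presheaf $F$ is \dfn{locally fibrant} if every horn
$\Lambda^{n,k}\ra F(U)$ extends locally over $\del{n}$.

\begin{prop}[Local simplicial approximation]
\label{pr:approx}
Let $F$ be locally fibrant, $K\subseteq L$ finite simplicial sets, and
$a\colon K\ra F(U)$ a map.  Every continuous extension
$\varphi\colon|L|\ra|F(U)|$ of $|a|$ is locally homotopic, relative to
$|K|$, to the realization of a simplicial extension of $a$ over $L$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{le:finite} to $X=F(U)$.  We obtain a chain
$F(U)=E_0\subseteq\cdots\subseteq E_m=E$, a map $c\colon L\ra E$, and a
homotopy $H$ from $\varphi$ to $|c|$.  These stay fixed for the rest of
the proof.

Suppose that, for some $V\ra U$, the restriction map $F(U)\ra F(V)$ has
been extended to $E_i$.  The extension carries the horn defining
$E_{i+1}$ to a horn in $F(V)$, which can be filled locally.  So, locally
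on $V$, the restriction map extends to $E_{i+1}$.  After $m$ such steps
we have a covering sieve of $U$ such that, for each $V\ra U$ in it, the
restriction map extends to some $r\colon E\ra F(V)$.  Then $rc$ extends
$a|_V$, and $|r|H$ is a homotopy from $\varphi|_V$ to $|rc|$ relative to
$|K|$.
\end{proof}

\section{Local weak equivalences and homotopy-liftings}
\label{se:we}

We recall the two conditions to be compared, produce continuous
liftings, and then prove the theorem.

\subsection{Sheaves of homotopy groups}

A vertex $x$ of $F(U)$ determines presheaves
$\pi_n(|F|,x)\colon V\mapsto\pi_n(|F(V)|,x|_V)$ on $\cC\downarrow U$.

\begin{defn}
\label{de:we}
A map $f\colon F\ra G$ is a \dfn{local weak equivalence} if
$\pi_0|F|\ra\pi_0|G|$, and the maps $\pi_n(|F|,x)\ra\pi_n(|G|,fx)$ for all
$n\geq 1$, all $U$, and all vertices $x$ of $F(U)$, become isomorphisms
after sheafification.
\end{defn}

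This is \cite[Def.~6.6]{DI}, since $\pi_n(\Ex^\infty X,x)$ is naturally
isomorphic to $\pi_n(|X|,x)$ for every simplicial set $X$
\cite[\S\S I.11, III.4]{GJ}.

We use the standard description of the maps of presheaves of sets that
sheafification inverts \cite[Ch.~3]{J3}.  They are the maps that are
\dfn{locally surjective} (each section of the target lifts locally) and
\dfn{locally injective} (two sections with the same image agree
locally).

\subsection{Lifting problems}

Let $RH^n$ be the pushout of
$\bd{n}\leftarrow\bd{n}\times\del{1}\ra\del{n}\times\del{1}$.  It is a
finite simplicial set, and its two ends form a subcomplex
$\partial RH^n=\del{n}\amalg_{\bd{n}}\del{n}$.  A map out of $RH^n$ is a
simplicial homotopy relative to $\bd{n}$.  Since realization preserves
pushouts and products with $\del{1}$, a continuous map out of $|RH^n|$ is
a homotopy relative to $|\bd{n}|$.

\begin{defn}
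A \dfn{lifting problem} of degree $n$ for $f\colon F\ra G$ over $U$ is a
pair of maps $g\colon\bd{n}\ra F(U)$ and $h\colon\del{n}\ra G(U)$ such
that $h$ extends $fg$.  A \dfn{relative-homotopy-lifting} is an extension
$l\colon\del{n}\ra F(U)$ of $g$ such that
$(fl,h)\colon\partial RH^n\ra G(U)$ extends over $RH^n$.  The map $f$ has
the \dfn{local RHLP} if every lifting problem, of every degree, locally
has a relative-homotopy-lifting.
\end{defn}

This is the condition in Theorem~\ref{th:intro}.  Continuous solutions
exist without any fibrancy hypothesis.

\begin{prop}
\label{pr:top}
Let $f\colon F\ra G$ be a local weak equivalence, and let $(g,h)$ be a
lifting problem of degree $n$ over $U$.  Then locally $|g|$ has a
continuous extension $k\colon|\del{n}|\ra|F(U)|$ with $|f|k$ homotopic to
$|h|$ relative to $|\bd{n}|$.
\end{prop}

\begin{proof}
For $n=0$ this is local surjectivity on $\pi_0$.  For $n\geq 1$, identify
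$(|\del{n}|,|\bd{n}|)$ with $(D^n,S^{n-1})$, based at the vertex $0$, and
put $x=g(0)$.  Let $M$ be the objectwise mapping cylinder of $|f|$, with
$A=|F|$ included as the end $t=0$.  The projection $q\colon M\ra|G|$ is an
objectwise homotopy equivalence and restricts to $|f|$ on $A$.  Define
$\psi\colon(D^n,S^{n-1})\ra(M(U),A(U))$ by
\[
\psi(u)=
\begin{cases}
|h|(2u) & \text{if } \|u\|\leq 1/2,\\
\bigl(|g|(u/\|u\|),\,2-2\|u\|\bigr) & \text{if } \|u\|\geq 1/2.
\end{cases}
\]
This map extends $|g|$.  Also $q\psi$ is $|h|$ precomposed with a self-map
of $D^n$ that fixes $S^{n-1}$, so $q\psi\simeq|h|$ relative to $S^{n-1}$.

In the exact sequence of presheaves on $\cC\downarrow U$
\[
\pi_n(A,x)\ra\pi_n(M,x)\ra\pi_n(M,A,x)\xrightarrow{\partial}
\pi_{n-1}(A,x)\ra\pi_{n-1}(M,x),
\]
the first map is locally surjective and the last is locally injective.
The last map sends $\partial[\psi]$ to the trivial element, so after
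refining $U$ the class $\partial[\psi]$ is trivial.  Then $[\psi]$ comes
from an element of $\pi_n(M,x)$.  After refining again, that element
comes from $\pi_n(A,x)$, and so $[\psi]$ is trivial.  Hence $\psi$ is
homotopic relative to $S^{n-1}$ to a map $k$ into $A(U)$, and
$|f|k=qk\simeq q\psi\simeq|h|$ relative to $S^{n-1}$.
\end{proof}

We can now prove the theorem in the full form of
\cite[Thm.~6.15]{DI}.

\begin{thm}
\label{th:main}
Let $f\colon F\ra G$ be a map of simplicial presheaves.
\begin{enumerate}[(a)]
\item When $F$ and $G$ are locally fibrant, $f$ is a local weak
equivalence if and only if it has the local RHLP.
\item In general, for any fibrant-replacement functor $\cR$ on simplicial
sets, $f$ is a local weak equivalence if and only if $\cR f$ has the
local RHLP.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), suppose first that $f$ is a local weak equivalence, and let
$(g,h)$ be a lifting problem of degree $n$ over $U$.  Refine $U$ to
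obtain $k$ as in Proposition~\ref{pr:top}.  By
Proposition~\ref{pr:approx} for $F$, after refining again we may take
$k=|l|$ for a simplicial extension $l$ of $g$.  The homotopy
$|fl|\simeq|h|$ extends $(fl,h)\colon\partial RH^n\ra G(U)$ continuously
over $|RH^n|$.  By Proposition~\ref{pr:approx} for $G$, there is locally a
simplicial extension.  Thus $f$ has the local RHLP.

Conversely, suppose that $f$ has the local RHLP.  Let $n\geq 1$ and let
$x$ be a vertex of $F(U)$.  An element of $\pi_n(|G(U)|,fx)$ is
represented by a map from $|\del{n}|$ that is constant on the boundary.
By Proposition~\ref{pr:approx}, after refining $U$ we may take this map
to be $|h|$, with $h$ simplicial and constant at $fx$ on $\bd{n}$.  Let
$g$ be constant at $x$.  Locally $(g,h)$ has a relative-homotopy-lifting
$l$, and the class of $|l|$ is a preimage of the given element.  The same
argument, with empty boundary, applies to $\pi_0$.  This proves local
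surjectivity.

For local injectivity with $n\geq 1$, it suffices to show that an element
of the kernel of $\pi_n(|F(U)|,x)\ra\pi_n(|G(U)|,fx)$ is locally trivial.
By Proposition~\ref{pr:approx} for $\{0\}\subseteq\bd{n+1}$, after
refining $U$ the element is represented by a simplicial map
$g\colon\bd{n+1}\ra F(U)$.  For $n=0$, represent two components with the
same image by a pair of vertices $g\colon\bd{1}\ra F(U)$.  In both cases
$|fg|$ extends continuously over $|\del{n+1}|$.  By
Proposition~\ref{pr:approx}, after refining $U$ it has a simplicial
extension $h$.  The local RHLP for $(g,h)$ then extends $g$ locally over
$\del{n+1}$.  So locally the element is trivial, or the two components
coincide.  This proves (a).

For (b), the presheaves $\cR F$ and $\cR G$ take values in Kan complexes,
so (a) applies to $\cR f$.  The objectwise weak equivalences $F\ra\cR F$
and $G\ra\cR G$ identify the maps of Definition~\ref{de:we} for $f$ with
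those for $\cR f$, at basepoints coming from $F$.  Any other vertex of
$\cR F(U)$ is joined to such a basepoint by a path, and change of
basepoint along this path commutes with restriction and with $\cR f$.
Hence $f$ is a local weak equivalence if and only if $\cR f$ is.
\end{proof}

\section{Applications}
\label{se:app}

Two further statements can be read off from the argument.  The first is
that the criterion holds one degree at a time.

\begin{cor}
Let $f\colon F\ra G$ be a map of locally fibrant simplicial presheaves,
and fix $n\geq 1$.  Every lifting problem of degree $n$ locally has a
relative-homotopy-lifting if and only if, at all basepoints, $f$ is
locally surjective on $\pi_n$ and locally injective on $\pi_{n-1}$.
\end{cor}

\begin{proof}
In degree $n$, the proof of Proposition~\ref{pr:top} uses only these two
conditions.  The converse half of Theorem~\ref{th:main}(a) derives both
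of them from lifting problems of degree $n$.
\end{proof}

The second is Jardine's comparison \cite[Prop.~1.18]{J1}.  It shows that
Theorem~\ref{th:intro} is unchanged if the sheaves of homotopy groups are
defined combinatorially.  Let $\pi_n^s(F,x)$ be the presheaf of
simplicial maps $(\del{n},\bd{n})\ra(F(V),x|_V)$, modulo the equivalence
relation generated by simplicial homotopy relative to $\bd{n}$.

\begin{cor}
If $F$ is locally fibrant, then $\pi_n^s(F,x)\ra\pi_n(|F|,x)$ becomes an
isomorphism after sheafification.
\end{cor}

\begin{proof}
Proposition~\ref{pr:approx} gives local surjectivity when applied to
$\bd{n}\subseteq\del{n}$, and local injectivity when applied to
$\partial RH^n\subseteq RH^n$.
\end{proof}

\end{document}
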